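\documentclass[leqno,12pt,a4paper]{article}

\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\CX}{\mathcal{C}_X}
\newcommand{\IX}{\mathcal{I}_X}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fgXab}{\pi_1(X)^{\mathrm{ab}}}
\newcommand{\Hcs}{H^1_{\mathrm{cs}}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QZ}{\Q/\Z}
\newcommand{\Zhat}{\widehat{\Z}}
\newcommand{\Xbar}{\overline{X}}
\newcommand{\Xinf}{X_{\infty}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
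\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sn}{\smallskip\noindent}

\title{A short proof of class field theory\\ for curves over $p$-adic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of S.~Saito and T.~Hiranouchi
on the kernel and the cokernel of the reciprocity map
of a curve over a $p$-adic field.
Proper and open curves are treated together.
The cokernel is found by comparing cotangent spaces on a regular model,
and the kernel is found independently of it.
The proof uses neither Jacobians nor
the main theorems of higher local class field theory.
\end{abstract}

\section{Introduction}

Consider a regular curve $X$ over a field $k$.
Write $K$ for its function field, $X_0$ for its set of closed points,
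$\Xbar$ for its regular compactification,
and $\Xinf$ for the finite set $\Xbar\smallsetminus X$.
A closed point $x$ of $\Xbar$ has a residue field $k(x)$
and gives a completion $K_x$ of $K$.
When $k$ is finite, the Frobenius elements generate a dense subgroup
of the abelian fundamental group $\fgXab$,
and class field theory gives the relations among them.

When $k$ is a $p$-adic field, all closed points may split completely
in a nontrivial connected covering.
Adapting a construction of G.~Wiesend \cite{Wiesend},
T.~Hiranouchi \cite{Hir08} attached to such a curve the {\it class group}
$$
 \CX=\operatorname{Coker}\Big(K_2(K)\to
 \bigoplus_{x\in X_0}k(x)^{\times}\oplus\bigoplus_{x\in\Xinf}K_2(K_x)\Big)
$$
and a reciprocity map $\sigma_X:\CX\to\fgXab$.
This note gives a simpler proof of his theorem.

\begin{theorem}\label{thm:main}
Suppose that $k$ is a finite extension of $\Q_p$
and that the regular curve $X$ is geometrically connected over $k$.

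\sn
$\mathrm{(i)}$ $\Ker(\sigma_X)$ is the maximal divisible subgroup of $\CX$.

\sn
$\mathrm{(ii)}$ $\fgXab/\overline{\Im(\sigma_X)}\simeq\Zhat^r$
for an integer $r\ge0$, where the bar denotes the closure.
\end{theorem}

The proper case is due to S.~Saito \cite{Saito85}.
The integer $r$, his {\it rank} of $\Xbar$, will appear below
as the first Betti number of the graph of the special fiber
of any regular model.
The proof in \cite{Hir08} rests on three results.

\sn
(a) Saito's classification of the completely split coverings of $\Xbar$.
Its main step, which he treats by $2$-dimensional local class field theory,
is to extend such a covering to an \'etale covering of a regular model.

\sn
(b) The structure theorem for the geometric part of
$\pi_1(\Xbar)^{\mathrm{ab}}$ \cite{Yoshida},
and the comparison of its rank with $r$
through the N\'eron model of the Jacobian
(\cite{Saito85}, Chap.~II, Th.~6.2).

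\sn
(c) The injectivity of $\sigma_X$ modulo $n$.

\sn
Here the main step of (a) is replaced by an elementary observation
(Lem.~\ref{lem:key}): if regular arcs lift to a covering,
then the covering is injective on cotangent spaces.
This excludes tame ramification, wild ramification
and inseparable residue extensions all at once.
We do not need (b), because the finiteness of $H^1(X,\Z/l)$
is enough for a group-theoretic argument known from
U.~Jannsen and Saito (\cite{JS}, Sect.~7; see also \cite{Forre}).
For (c) we keep the method of \cite{Saito85} and \cite{Hir08},
and prove in full the part that is needed.

Apart from the formalism of \'etale cohomology, we use only general theorems.
For (ii), they are the existence of regular models,
the purity of the branch locus and the Chebotarev theorem.
Poincar\'e duality is used for (i),
and Tate's local duality and the Merkurjev--Suslin theorem for both.

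\begin{remark}
The later treatments \cite{Hir14} and \cite{KM}, in positive characteristic,
also take the proper case as known.
A prime-to-$p$ version for regular curves, with a cokernel of the form
$\prod_{l\ne p}\Z_l^{r_l}$, is given in \cite{KR}, Th.~8.1.
\end{remark}

Section~\ref{sec:class} recalls the definitions,
and Section~\ref{sec:proof} contains the proof.
From now on, $k$ and $X$ are as in Theorem~\ref{thm:main}.
Curves are integral, separated and of finite type,
and cohomology is \'etale cohomology.
We identify $H^1(X,\QZ)$ with the Pontrjagin dual of $\fgXab$,
and $H^1(X,\Z/n)$ with its $n$-torsion subgroup.
The symbol $\pm$ denotes a sign that depends on conventions
but not on the point $x$.

\section{Class Groups}\label{sec:class}

Let $\Xbar_0=X_0\cup\Xinf$, and let
$\partial_x:K_2(K_x)\to k(x)^{\times}$ be the tame symbol at $x\in\Xbar_0$.
Put
$$
 \IX=\bigoplus_{x\in X_0}k(x)^{\times}\oplus\bigoplus_{x\in\Xinf}K_2(K_x).
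$$

\begin{definition}
Map $K_2(K)$ to $\IX$ by $\partial_x$ at each $x\in X_0$
and by functoriality at each $x\in\Xinf$.
The cokernel is the {\it class group} $\CX$.
\end{definition}

For $a\in K_2(K_x)$, let $[a]_x\in\CX$ be the class of $\partial_x(a)$
if $x\in X_0$, and the class of $a$ if $x\in\Xinf$.
These elements generate $\CX$, because the tame symbols are surjective.

We recall three facts from Galois cohomology. Fix $n\ge1$.
First, for every field $F$ of characteristic $0$, the Galois symbol
$$
 h:K_2(F)\to H^2(F,\Z/n(2))
$$
is surjective with kernel $nK_2(F)$ (Merkurjev--Suslin \cite{MS}).
Second, for a $p$-adic field $F$ and a finite Galois module $M$ killed by $n$,
the cup product
$$
 H^i(F,M)\times H^{2-i}(F,\operatorname{Hom}(M,\Z/n(1)))
 \to H^2(F,\Z/n(1))\xrightarrow[\sim]{\ \inv\ }\Z/n
$$
is a perfect pairing of finite groups
(Tate; \cite{SerreCG}, Chap.~II, Sect.~5).
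Third, since $K_x\simeq k(x)((t))$, there are exact sequences
$$
 0\to H^i(k(x),\Z/n(m))\to H^i(K_x,\Z/n(m))
 \xrightarrow{\Res_x}H^{i-1}(k(x),\Z/n(m-1)).
$$
Up to sign, the residue map $\Res_x$ commutes with cup products
by classes coming from $k(x)$, and $\Res_xh(a)$ is the class of
$\partial_x(a)$ in $k(x)^{\times}/n$ (\cite{GS}, Sect.~6.8 and 7.5).

The {\it reciprocity map} $\sigma_X:\CX\to\fgXab$ is the sum of
the reciprocity maps of the fields $k(x)$ for $x\in X_0$
and $K_x$ for $x\in\Xinf$. In terms of characters,
\begin{equation}\label{eq:sigma}
 \chi(\sigma_X[a]_x)=\pm\inv\Res_x(h(a)\cup\chi)
\end{equation}
for $x\in\Xbar_0$, $a\in K_2(K_x)$ and $\chi\in H^1(X,\Z/n)$.
For $x\in\Xinf$, this is K.~Kato's definition of the reciprocity map of $K_x$
(\cite{Kato}, II, Sect.~3).
For $x\in X_0$, the right side is $\pm\inv(\partial_x(a)\cup\chi|_x)$,
the classical formula for the reciprocity map of $k(x)$
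(\cite{SerreLF}, Chap.~XIV, Sect.~1).

\begin{remark}
Formula (\ref{eq:sigma}) is all that we use about $\sigma_X$.
The reciprocity law, which says that the sum of the local maps
vanishes on $K_2(K)$, follows again from
(\ref{eq:global}) and (\ref{eq:compat}) below.
\end{remark}

\section{Proof of the Theorem}\label{sec:proof}

We begin with (ii).
By resolution of singularities for excellent surfaces \cite{Lipman},
$\Xbar$ is the generic fiber of a regular integral scheme $\cX$,
proper and flat over the ring of integers $\cO_k$.
Let $Z$ be its reduced special fiber.
The closed points of $\cX$ are those of $Z$,
and their local rings on $\cX$ have dimension $2$.

\begin{lemma}\label{lem:key}
Let $Y\to\Xbar$ be a connected finite \'etale covering
in which every $x\in X_0$ splits completely,
and let $f:\cY\to\cX$ be the normalization of $\cX$
in the function field of $Y$.
Then $f$ is finite \'etale,
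and every closed point of $\cX$ splits completely in $\cY$.
\end{lemma}

\begin{proof}
The map $f$ is finite, as $\cX$ is normal
and the extension of function fields is separable.
Let $y$ be a closed point of $\cY$,
and let $(A,\m)\subset(B,\n)$ be the local rings at $f(y)$ and $y$.
We claim that
\begin{equation}\label{eq:cot}
 A/\m=B/\n,\quad\text{and}\quad
 \m/\m^2\to\n/\n^2\ \text{is injective}.
\end{equation}
Take any $s\in\m\smallsetminus\m^2$, and choose $t$ with $\m=(s,t)$.
For each $i\ge1$, the ring $A/(t+s^i)$ is a discrete valuation ring
with uniformizer $s$.
The height one primes $(t+s^i)$ are distinct,
since $t$ has valuation $i$ modulo the $i$-th of them.
Only finitely many points of codimension one of $\cX$
lie outside the dense open subset $X$.
Hence one of these primes, say $\p$, is a point $x\in X_0$.
By going-down, there is a prime $\q$ of $B$ above $\p$.
As $x$ splits completely, we have
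$$
 A/\p\subset B/\q\subset k(x).
$$
There is no ring strictly between a discrete valuation ring
and its fraction field, and $s$ is not a unit in $B/\q$.
So $B/\q=A/\p$.
This gives $B/\n=A/\m$. It also gives $s\notin\n^2$,
because $s$ is a uniformizer of $B/\q$. Thus (\ref{eq:cot}) holds.

Now let $W$ be an irreducible component of the special fiber of $\cY$,
with its reduced structure.
Since $\cY$ is normal, the ideal of $W$ is principal
near the generic point of $W$.
Since $W$ is a curve over a finite field, it is regular at almost all points.
So we can choose a closed point $y\in W$
for which $\n$ is generated by two elements.
The injection in (\ref{eq:cot}) is then bijective,
and $\m B=\n$ by Nakayama's lemma.
Thus $f$ is unramified at $y$, hence at the generic point of $W$.

As $f$ is \'etale over $\Xbar$, it is unramified in codimension one.
A finite dominant map from a normal integral scheme to a regular one
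with this property is \'etale, by the purity of the branch locus
(\cite{SGA1}, Exp.~X, Th.~3.1).
The closed points split completely by the first half of (\ref{eq:cot}).
\end{proof}

For a scheme $T$, let $\Hcs(T)\subset H^1(T,\QZ)$ be the subgroup
of classes that vanish at every closed point of $T$.
Let $\widetilde Z\to Z$ be the normalization,
$S$ the set of singular points of $Z$,
and $\widetilde S$ its inverse image in $\widetilde Z$.
Define a finite graph $\Gamma$ as follows.
Its vertices are the components of $\widetilde Z$ and the points of $S$.
Each point of $\widetilde S$ is an edge,
which joins the component containing it to its image in $S$.
The next computation is essentially Saito's
(\cite{Saito85}, Chap.~II, Sect.~2).

\begin{lemma}\label{lem:graph}
We have $\Hcs(\cX)\simeq(\QZ)^r$,
where $r$ is the first Betti number of $\Gamma$.
\end{lemma}

\begin{proof}
We omit the coefficients $\QZ$.
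Proper base change gives $H^1(\cX)=H^1(Z)$
(\cite{SGA1}, Exp.~X, Th.~2.1), and so $\Hcs(\cX)=\Hcs(Z)$.
Give $S$ and $\widetilde S$ their reduced structures.
The direct images on $Z$ of the constant sheaves on
$Z$, $\widetilde Z\sqcup S$ and $\widetilde S$
form a short exact sequence, as one sees on stalks.
Finite direct images being exact, we get an exact sequence
$$
 H^0(\widetilde Z)\oplus H^0(S)\xrightarrow{u}H^0(\widetilde S)
 \to H^1(Z)\xrightarrow{v}H^1(\widetilde Z)\oplus H^1(S).
$$
We have $\Ker(v)\subset\Hcs(Z)$,
since $\widetilde Z\to Z$ is an isomorphism outside $S$.
The opposite inclusion follows from the Chebotarev theorem:
the Frobenius elements of a normal curve over a finite field
generate a dense subgroup of its abelian fundamental group.
Finally, $u$ is the coboundary map of $\Gamma$.
Hence $\Hcs(Z)\simeq\operatorname{Coker}(u)=H^1(\Gamma,\QZ)\simeq(\QZ)^r$.
\end{proof}

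\begin{proof}[Proof of Theorem~\ref{thm:main} $\mathrm{(ii)}$]
The dual of $\fgXab/\overline{\Im(\sigma_X)}$ is the group
of all $\chi\in H^1(X,\QZ)$ with $\chi\circ\sigma_X=0$.
The restriction $H^1(\cX,\QZ)\to H^1(X,\QZ)$ is injective,
because $\cX$ is normal.
By Lemma~\ref{lem:graph}, it is enough to show that
$\chi\circ\sigma_X=0$ if and only if $\chi\in\Hcs(\cX)$.

Let $\chi\in\Hcs(\cX)$ and $x\in\Xbar_0$.
By properness, $x$ extends to a map $\Spec(\cO_{k(x)})\to\cX$.
The pull-back of $\chi$ vanishes at the closed point,
so it is zero by Hensel's lemma. In particular, $\chi|_x=0$.
By Hensel's lemma for $k(x)[[t]]$, the class $\chi$ vanishes on $K_x$.
Now (\ref{eq:sigma}) gives $\chi\circ\sigma_X=0$.

Conversely, let $\chi\in H^1(X,\Z/n)$ satisfy $\chi\circ\sigma_X=0$.
For $x\in\Xinf$, every $\alpha\in H^2(k(x),\Z/n(2))$
is of the form $h(a)$ with $a\in K_2(K_x)$.
So (\ref{eq:sigma}) gives $\inv(\alpha\cup\Res_x\chi)=0$ for all $\alpha$,
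and $\Res_x\chi=0$ by Tate duality.
Thus $\chi$ is unramified along $\Xinf$,
and defines a connected cyclic \'etale covering $Y\to\Xbar$.
For $x\in X_0$, the class $\chi|_x$ is orthogonal to
$k(x)^{\times}/n=H^1(k(x),\Z/n(1))$, so it is zero by Tate duality.
Hence Lemma~\ref{lem:key} applies to $Y$, and shows that $\chi\in\Hcs(\cX)$.
\end{proof}

We turn to (i), which uses nothing from the proof of (ii).
It will be deduced from the following lemma.

\begin{lemma}\label{lem:ker}
We have $\Ker(\sigma_X)\subset n\CX$ for every $n\ge1$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} $\mathrm{(i)}$]
A profinite group has no nonzero divisible subgroup,
so $\sigma_X$ kills every divisible subgroup of $\CX$.
It remains to show that $\Ker(\sigma_X)$ is $l$-divisible
for every prime $l$, including $p$.
In the exact sequence
$$
 H^1(k,\Z/l)\to H^1(X,\Z/l)\to H^1(X_{\bar k},\Z/l),
$$
the outer groups are finite, as $k$ is a local field of characteristic $0$.
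So $\fgXab/l$ is finite,
and the pro-$l$ part of $\fgXab$ is a finitely generated $\Z_l$-module.
Some power $l^e$ therefore kills the $l$-primary torsion of $\fgXab$.
Given $c\in\Ker(\sigma_X)$, write $c=l^{e+1}c'$ by Lemma~\ref{lem:ker}.
Then $\sigma_X(c')$ is an $l$-primary torsion element.
Hence $l^ec'\in\Ker(\sigma_X)$, and $c=l\cdot l^ec'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ker}]
(Cf.\ \cite{Saito85}, Chap.~II, Lem.~5.3, and \cite{Hir08}, Lem.~3.)
Let $j:X\hookrightarrow\Xbar$ be the inclusion and put $\F=j_!\Z/n(2)$.
By Poincar\'e duality (\cite{SGA4}, Exp.~XVIII),
the complex of Galois modules $R\Gamma_c(X_{\bar k},\Z/n(2))[2]$
is the $\Z/n(1)$-dual of $R\Gamma(X_{\bar k},\Z/n)$.
With Tate duality, this gives the usual perfect pairing (cf.\ \cite{Saito89})
\begin{equation}\label{eq:dual}
 H^3(\Xbar,\F)\times H^1(X,\Z/n)\xrightarrow{\cup}
 H^4(\Xbar,\F)\xrightarrow{\tr}\Z/n.
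\end{equation}
Here $\tr$ is the composite of the natural map to $H^4(\Xbar,\Z/n(2))$,
the push-forward to $H^2(k,\Z/n(1))$, and $\inv$.

For $x\in\Xbar_0$, let $\cO_x^h$ be the henselian local ring of $\Xbar$ at $x$.
Its fraction field has the same absolute Galois group as $K_x$,
and $H^i(\Spec(\cO_x^h),\F)=H^i(x,\F|_x)$.
By excision, the localization sequence of $\Spec(\cO_x^h)$ reads
\begin{equation}\label{eq:local}
 H^i(x,\F|_x)\to H^i(K_x,\Z/n(2))\xrightarrow{d_x}H^{i+1}_x(\Xbar,\F).
\end{equation}
The localization sequences for the dense open subsets of $\Xbar$
give, in the limit, the exact sequence
\begin{equation}\label{eq:global}
 H^2(K,\Z/n(2))\xrightarrow{(d_x)}
 \bigoplus_{x\in\Xbar_0}H^3_x(\Xbar,\F)\to H^3(\Xbar,\F).
\end{equation}

Write $\delta_x$ for $d_x$ followed by the map to $H^{i+1}(\Xbar,\F)$.
For $\alpha\in H^2(K_x,\Z/n(2))$ and $\chi\in H^1(X,\Z/n)$, we have
\begin{equation}\label{eq:compat}
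 \tr(\delta_x(\alpha)\cup\chi)=\pm\tr\delta_x(\alpha\cup\chi)
 =\pm\inv\Res_x(\alpha\cup\chi).
\end{equation}
The first equality is the functoriality of $\delta_x$
for the morphism $\F\to\F[1]$ defined by $\chi$.
For the second, we may replace $\F$ by $\Z/n(2)$, by the definition of $\tr$.
Then $\delta_x$ is $\pm\Res_x$ followed by the Gysin map
$H^2(k(x),\Z/n(1))\to H^4(\Xbar,\Z/n(2))$.
The composite of the Gysin map with the push-forward to $k$
is the corestriction from $k(x)$ to $k$, which preserves $\inv$.

Now let $c=\sum_x[a_x]_x$ lie in $\Ker(\sigma_X)$,
where $a_x\in K_2(K_x)$ is zero for almost all $x\in\Xbar_0$.
By (\ref{eq:sigma}) and (\ref{eq:compat}),
the class $\sum_x\delta_xh(a_x)$ is orthogonal to every $\chi$
under (\ref{eq:dual}), so it is zero.
By (\ref{eq:global}) and the surjectivity of $h$,
there is $b\in K_2(K)$ such that
$$
 d_xh(a_x-b)=0\quad\text{for all }x\in\Xbar_0.
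$$
By (\ref{eq:local}), $h(a_x-b)$ comes from $H^2(x,\F|_x)$.
If $x\in\Xinf$, this group is zero, and so $a_x-b\in nK_2(K_x)$.
If $x\in X_0$, we get $\Res_xh(a_x-b)=0$,
and so $\partial_x(a_x-b)$ is an $n$-th power in $k(x)^{\times}$.
Thus the element of $\IX$ defined by the family $(a_x-b)_x$ lies in $n\IX$.
This element represents $c$.
\end{proof}

\begin{remark}
The idea of detecting ramification on curves by geometric means
goes back to Wiesend, and the closest relatives of Lemma~\ref{lem:key}
come from that line of work.
M.~Kerz and A.~Schmidt (\cite{KS}, Lem.~2.4 and Prop.~4.1)
use purity and arcs of the same shape as ours.
They reduce to prime degree, blow up,
and study minimal polynomials in three cases.
V.~Drinfeld (\cite{Drinfeld}, Lem.~5.1) uses tangent spaces
on schemes of finite type over $\Z$, and distinguishes two cases.
These lemmas say more than ours, since they find a curve
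on which the covering ramifies, not merely one on which it fails to split.
Only the weaker conclusion is needed here,
and this is why (\ref{eq:cot}) requires no Galois group and no cases.
For an extension of Saito's approach through class field theory,
see \cite{Kerz}, Sect.~3.
\end{remark}

\end{document}
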